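# Generalized Riemann derivatives of continuous functions and the Marcinkiewicz–Zygmund problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ash, Catoiu and Chin determined when one generalized Riemann derivative implies another for arbitrary functions. We solve the same problem for continuous functions with any prescribed number of Peano derivatives. We also determine all finite sets of generalized Riemann derivatives, of any orders, that imply a given Peano derivative. In particular we solve the Marcinkiewicz–Zygmund problem for arbitrary nodes. It was previously solved for geometric nodes and for three-term differences.

## 1. Introduction

All derivatives are taken at $0$, and we normalize $f(0)=0$. A *generalized Riemann derivative* $A$ of order $n\ge1$ is given by real coefficients $c_i$ and distinct real nodes $a_i$ with $\sum c_ia_i^j=n!\,\delta_{jn}$ for $0\le j\le n$. One sets
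$$\Delta_Af(h)=\sum_i c_if(a_ih),\qquad D_Af=\lim_{h\to0}h^{-n}\Delta_Af(h).$$
The even and odd *symbols* of $A$ are
$$A^+(s)=\sum_{a_i\ne0}c_i|a_i|^s,\qquad A^-(s)=\sum_{a_i\neq0}c_i\operatorname{sgn}(a_i)|a_i|^s .$$
We say that $A$ *implies* $B$ on a class of functions if, for $f$ in that class, $D_Bf$ exists whenever $D_Af$ does.

Let $\mathcal P_m$ be the class of functions with $m$ Peano derivatives, meaning that $f(h)=p(h)+o(h^m)$ for a polynomial $p$ with $p(0)=0$. Let $\mathcal C_m$ consist of the members of $\mathcal P_m$ that are continuous on a neighbourhood of $0$. Thus $\mathcal C_0$ is the class of functions continuous near $0$.

### Known results

**Arbitrary functions.** The main theorem of Ash, Catoiu and Chin [1], which extends [2], can be stated as follows. The derivative $A$ implies $B$ for all functions if and only if their orders are equal and $B^\pm=R^\pm A^\pm$ for *finite* sums $R^\pm(s)=\sum R^\pm_aa^s$. The counterexamples in [1] are discontinuous, and the criterion is no longer necessary for continuous functions.

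**The MZ problem.** A derivative $A$ of order $n$ is *MZ* if every $f\in\mathcal P_{n-1}$ for which $D_Af$ exists belongs to $\mathcal P_n$. Marcinkiewicz and Zygmund [11] proved this property for the nodes $0,1,2,4,\dots,2^{n-1}$. Further sufficient conditions appear in [4, 12]. The problem of finding all MZ derivatives is posed in [3].

Fejzić [8] solved it when the absolute values of the nonzero nodes lie in a geometric progression. Fejzić and Freiling [10] solved it for three-term differences in November 2026, and note that no complete characterization had appeared.

**Sets of derivatives.** Particular finite sets are known to be equivalent to the Peano derivative, including those of the Ginchev–Guerraggio–Rocca conjecture [5, 6, 7].

### New results

Fix a finitely generated subgroup $\Gamma\neq\{1\}$ of $(0,\infty)$ containing the absolute values of all nonzero nodes under discussion. For a series $F(s)=\sum_{a\in\Gamma}F_aa^s$ with complex coefficients, put
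$$\|F\|_\sigma=\sum_a|F_a|a^\sigma .$$
For an interval $J$, let $W_J$ be the algebra of series with $\|F\|_\sigma<\infty$ for all $\sigma\in J$. Finite series are called *Dirichlet polynomials*.

**Theorem 1.** *Let $A$ and $B$ have orders $n$ and $\ell$, and let $0\le m<\ell$. Then $A$ implies $B$ on $\mathcal C_m$ if and only if $\ell\le n$ and, for each sign $\varepsilon$, we have $B^\varepsilon=RA^\varepsilon$ for some $R\in W_{(m,\ell)}$ satisfying the following condition.*

* *(a) If $\ell=n$: $\ \|R\|_n<\infty$.*
* *(b) If $\ell<n$: $\ \sum_{x\le a\le2x}|R_a|=O(x^{-\ell})$ as $x\to\infty$, and $B^\varepsilon/A^\varepsilon$ has no pole on the line $\operatorname{Re}s=\ell$, except possibly at $s=\ell$ when $\varepsilon=(-1)^\ell$.*

*When $A^\varepsilon\equiv0$, the requirement is just $B^\varepsilon\equiv0$. If $\ell=n$ and the implication fails, then it fails for a function in $C^m(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$.*

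Consequently, two derivatives of orders greater than $m$ are equivalent on $\mathcal C_m$ exactly when they have the same order $n$ and $B^\pm=R^\pm A^\pm$ for units $R^\pm$ of $W_{(m,n]}$.

For equal orders, it is necessary that the quotients $B^\pm/A^\pm$ have no poles in $m<\operatorname{Re}s\le n$. By Lemma 4 below, it is sufficient that they have none in some strip $m<\operatorname{Re}s<n+\delta$ with $\delta>0$. Case (b) does occur (Example 1), although unequal orders are impossible in [1].

To state the second theorem we use Bohr's lift. Choose a basis $q_1,\dots,q_d$ of $\Gamma$. For $a=q_1^{\nu_1}\cdots q_d^{\nu_d}$ and $z\in(\mathbb C^*)^d$, put
$$z(a)=z^\nu,\qquad F[z]=\sum_aF_az(a),\qquad T_\sigma=\{z:|z_j|=q_j^\sigma\text{ for all }j\}.$$
A subset of the torus $T_\sigma$ is *thin* if it lies in a finite union of sets $\{z:z(b)=c\}$, with $b\in\Gamma\setminus\{1\}$ and $c\in\mathbb C$.

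**Theorem 2.** *Let $\mathcal S$ be a finite set of generalized Riemann derivatives, let $N\ge1$, and put*
$$V_k^\varepsilon=\{z\in(\mathbb C^*)^d: A^\varepsilon[z]=0\text{ for every }A\in\mathcal S\text{ of order}>k\}.$$

*(I) Let $0\le m<N$. The existence of $D_Af$ for all $A\in\mathcal S$ forces $f\in\mathcal P_N$, for every $f\in\mathcal P_m$, if and only if for both signs and all integers $k$ with $m\le k<N$,*
$$V_k^\varepsilon\cap T_\sigma=\emptyset\quad(k<\sigma\le k+1),\qquad V_k^\varepsilon\cap T_k\text{ is thin}.\tag{1}$$

*(II) It forces $f\in\mathcal P_N$ for every function $f$ if and only if $V_0^+=V_0^-=\emptyset$ and (1) holds for both signs and $1\le k<N$.*

When all orders are at most $N$, the reverse implication follows from Taylor expansion. So (II) identifies exactly which such sets are equivalent to the $N$th Peano derivative.

**Corollary 3 (solution of the MZ problem).** *A derivative $A$ of order $n$ is MZ if and only if, for both signs,*

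* *(i) $A^\varepsilon(s)\ne0$ in the strip $n-1<\operatorname{Re}s<n+\delta$, for some $\delta>0$; and*
* *(ii) the zero set of $A^\varepsilon[z]$ on $T_{n-1}$ is thin.*

*It has the MZ property for functions continuous near $0$ if and only if (i) holds for both signs.*

In the cases treated in [8, 10], condition (ii) follows from (i). With four nonzero nodes it need not (Example 2).

## 2. Preliminaries

**Parity.** As in [1], we separate even and odd parts. A series acts on functions on $(0,\infty)$ by
$$Fu(h)=\sum_aF_au(ah).$$
Put $u_\pm(h)=\frac12(f(h)\pm f(-h))$ for $h>0$. Then
$$\Delta_Af(\pm h)=A^+u_+(h)\pm A^-u_-(h).\tag{2}$$
Hence $D_Af=c$ if and only if $h^{-n}A^\varepsilon u_\varepsilon(h)$ tends to $c$ for $\varepsilon=(-1)^n$, and to $0$ for the other sign.

Unless stated otherwise, $o$ and $O$ refer to $h\to0$. Since the symbols have real coefficients, a complex-valued counterexample gives a real one by taking its real or imaginary part.

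Suppose that $|u(h)|\le Ch^\sigma$ on all of $(0,\infty)$ and that $\|F\|_\sigma,\|G\|_\sigma<\infty$. Absolute and dominated convergence give
$$|Fu(h)|\le C\|F\|_\sigma h^\sigma,\qquad F(Gu)=(FG)u,\qquad u=o(h^\sigma)\Rightarrow Fu=o(h^\sigma).\tag{3}$$
Moreover, $Fu$ is continuous if $u$ is.

**The lift.** Let $X_J=\bigcup_{\sigma\in J}T_\sigma$, with coordinates $(\sigma,\theta)$ given by $z_j=q_j^\sigma e^{i\theta_j}$. Write
$$\lambda=(\log q_j)_j,\qquad q^s=(q_j^s)_j,\qquad zq^s=(z_jq_j^s)_j.$$
Then $F[q^s]=F(s)$. By Kronecker's theorem, the points $q^{\sigma+i\tau}$ are dense in $T_\sigma$, even when $\tau$ is restricted to a half-line.

The derivation
$$L=\partial_\sigma+i\lambda\cdot\partial_\theta$$
is the Cauchy–Riemann operator along the curves $s\mapsto zq^s$. It annihilates the lifts of Dirichlet polynomials. If $H_\nu(\sigma)$ are the Fourier coefficients in $\theta$ of $H\in C^1(X_J)$, then
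$$(LH)_\nu=H_\nu'-(\lambda\cdot\nu)H_\nu.$$
So $LH=0$ makes $H_\nu(\sigma)$ a constant multiple of $a^\sigma$, where $\log a=\lambda\cdot\nu$. This proves the following fact.

**(F)** *If $H\in C^1(X_J)$, $LH=0$, and $H$ has an absolutely convergent Fourier series on each $T_\sigma$, then $H$ is the lift of an element of $W_J$.*

**Classical results used.**

* **Ingham–Newman theorem** [16]. If $\phi$ is bounded and measurable on $[0,\infty)$ and its Laplace transform extends holomorphically to a neighbourhood of $\{\operatorname{Re}\zeta\ge0\}$, then $\int_0^\infty\phi$ converges. If $\phi$ is also uniformly continuous, it follows that $\phi(t)\to0$ as $t\to\infty$.
* **Łojasiewicz inequality** [13, §6]. Let $S,H$ be real analytic near a compact box, and let $H$ vanish at the zeros of $S$ in the box. Then $|S|\ge c|H|^\kappa$ on the box, for some $c,\kappa>0$.
* **Cell decomposition** [14, §2.9]. A real algebraic set is a finite union of analytic submanifolds, each the image of an open cube, or of a point, under an analytic diffeomorphism whose coordinates are algebraic functions.
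* **Fourier decay** [15, Ch. VIII, §3.2]. If a connected analytic submanifold of $\mathbb R^d$ lies in no affine hyperplane, then the Fourier transform of any smooth compactly supported density on it tends to $0$ at infinity.

## 3. Division by a Dirichlet polynomial

In this section $P\ne0$ and $Q$ are Dirichlet polynomials.

Let $X=X_{(\alpha,\beta)}$ and $z_0\in X$. The entire function $s\mapsto P[z_0q^s]$ is not identically zero. Hence there are $\rho>0$ and an open neighbourhood $U$ of $z_0$ in $X$ such that, for all $z\in U$,
$$zq^s\in X\quad(|s|\le\rho),\qquad P[zq^s]\ne0\quad(|s|=\rho).$$
Call such a pair $(U,\rho)$ *admissible*. Write
$$M_\rho\Phi(z)=\frac1{2\pi}\int_0^{2\pi}\Phi\big(zq^{\rho e^{it}}\big)\,dt .$$

**Lemma 4.** *If $Q/P$ has no poles in $\alpha<\operatorname{Re}s<\beta$, then $Q=RP$ for some $R\in W_{(\alpha,\beta)}$.*

*Proof.* For each admissible pair, $H=M_\rho(Q[\cdot]/P[\cdot])$ is smooth on $U$. At a point $q^s\in U$, the mean value property gives $H(q^s)=(Q/P)(s)$. These points are dense, so the local definitions agree and define a smooth function $H$ on $X$.

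The identities $P[z]H(z)=Q[z]$ and $LH=0$ hold at the points $q^s$, hence everywhere. Now apply (F). ∎

The next lemma gives a fundamental solution even when $P$ has zeros in the strip. Averaging over circles that avoid the zeros is an idea from proofs of the Malgrange–Ehrenpreis theorem, notably Hörmander's.

**Lemma 5.** *Let $\alpha<\beta$. There is a formal series $K=K_1+K_2$ with $\|K_1\|_\alpha<\infty$, $\|K_2\|_\beta<\infty$ and $PK=1$. If $Q=RP$ with $R\in W_{(\alpha,\beta)}$, then also $QK=R$.*

*Proof.* Fix $\sigma\in(\alpha,\beta)$. Choose finitely many admissible pairs $(U_j,\rho_j)$ with the $U_j$ covering $T_\sigma$, and a subordinate smooth partition of unity $\psi_j$ on $T_\sigma$. With $dz$ the normalized Haar measure, put
$$I(\Phi)=\sum_j\int_{T_\sigma}\psi_j\,M_{\rho_j}\Phi\,dz,\qquad K_a=I\Big(\frac{1}{z(a)P[z]}\Big).$$
For $F\in W_{(\alpha,\beta)}$, the mean value property gives
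$$I\Big(\frac{F[z]}{z(a)}\Big)=\int_{T_\sigma}\frac{F[z]}{z(a)}\,dz=F_a.$$
For every Dirichlet polynomial $G$,
$$(GK)_a=\sum_bG_bK_{a/b}=I\Big(\frac{G[z]}{z(a)P[z]}\Big).$$
Taking $G=P$ and $G=Q$ gives $PK=1$ and $QK=R$.

The functions $\psi_j(z)/P[zq^s]$ are smooth on $T_\sigma$, uniformly for $|s|=\rho_j$. Their Fourier coefficients are therefore $O((1+|\nu|)^{-d-1})$. Since $\alpha<\sigma+\operatorname{Re}s<\beta$, we obtain
$$|K_a|\le C(1+|\nu|)^{-d-1}\max(a^{-\alpha},a^{-\beta}),\qquad \log a=\lambda\cdot\nu.$$
Let $K_1$ consist of the terms with $a\ge1$, and $K_2$ of the remaining terms. ∎

**Lemma 6.** *Suppose $Q=RP$ with $R\in W_{(m,\ell)}$. Let $u$ be continuous on $(0,\infty)$ and vanish for large $h$. If $u=o(h^m)$ and $g=Pu=O(h^\ell)$, then $Qu=Rg$.*

*Proof.* Write $\tilde v(s)=\int_0^\infty v(h)h^{-s-1}dh$. The function $\Phi=(Q/P)\tilde g$ is meromorphic in $\operatorname{Re}s<\ell$. By Fubini's theorem,
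$$\Phi=\widetilde{Qu}\quad(\operatorname{Re}s<m),\qquad \Phi=\widetilde{Rg}\quad(m<\operatorname{Re}s<\ell).$$
Since $Qu=o(h^m)$, we have $(m-\sigma)\Phi(\sigma+i\tau)\to0$ as $\sigma\uparrow m$, for every real $\tau$. So $\Phi$ has no pole on $\operatorname{Re}s=m$, and it is holomorphic throughout $\operatorname{Re}s<\ell$.

Fix $\sigma_1<m<\sigma_2<\ell$. Choose $\tau_0$ so that $P$ has no zero on the segment $[\sigma_1,\sigma_2]+i\tau_0$. By Kronecker's theorem there are sequences $\tau\to+\infty$ and $\tau\to-\infty$ along which $q^{i\tau}\to q^{i\tau_0}$. On the corresponding segments $|P|$ is eventually bounded below, so $\Phi$ is uniformly bounded there. It is also bounded on the lines $\operatorname{Re}s=\sigma_j$.

By Cauchy's theorem, for $\eta>0$ the integral
$$\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma_j}\Phi(s)e^{\eta s^2}h^s\,ds$$
is the same for $j=1$ and $j=2$. By Fubini's theorem it equals
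$$\frac1{\sqrt{4\pi\eta}}\int_{\mathbb R}v_j(he^t)e^{-t^2/(4\eta)}\,dt,\qquad v_1=Qu,\quad v_2=Rg.$$
Each $v_j$ is continuous and satisfies $|v_j(y)|\le Cy^{\sigma_j}$ on $(0,\infty)$. Letting $\eta\to0$ gives $v_1(h)=v_2(h)$. ∎

## 4. Proof of Theorem 1

For a fixed sign $\varepsilon$, write $P=A^\varepsilon$ and $Q=B^\varepsilon$.

### Sufficiency

Let $f\in\mathcal C_m$, and suppose $D_Af$ exists. Polynomials have all generalized Riemann derivatives. After subtracting a polynomial and multiplying by a cutoff, we may therefore assume that $f$ is continuous with compact support, $f=o(h^m)$ and $D_Af=0$.

Put $u=u_\varepsilon$ and $g=Pu$, so that $g=o(h^n)$. If $P=0$, then $Qu=0$. Otherwise Lemma 6 gives $Qu=Rg$.

If $\ell=n$, then (3) gives $Qu=o(h^n)$. This holds for both signs, so $D_Bf=0$.

Now let $\ell<n$. Put $\gamma(t)=e^{\ell t}g(e^{-t})$ and
$$\phi(t)=e^{\ell t}Qu(e^{-t})=\sum_aR_aa^\ell\,\gamma(t-\log a).$$
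The measure $\sum|R_a|a^\ell\delta_{\log a}$ has uniformly bounded mass on unit intervals. Near $+\infty$ this is hypothesis (b), and elsewhere it follows from $R\in W_{(m,\ell)}$. The function $\gamma$ is continuous, vanishes near $-\infty$ and decays exponentially at $+\infty$. Hence $\phi$ is bounded and uniformly continuous.

Since $\phi$ vanishes near $-\infty$, its Laplace transform over $[0,\infty)$ differs by an entire function from
$$\int_{\mathbb R}\phi(t)e^{-\zeta t}dt=(Q/P)(\ell-\zeta)\,\tilde g(\ell-\zeta),\qquad 0<\operatorname{Re}\zeta<\ell-m.$$
Here $\tilde g$ is holomorphic for $\operatorname{Re}s<n$. By (b), the Laplace transform extends holomorphically across the imaginary axis, apart from a possible pole at $0$. That pole is at most simple because $\phi$ is bounded.

Let $c$ be the residue at $0$, so that $c=0$ if $\varepsilon\ne(-1)^\ell$. The Ingham–Newman theorem, applied to $\phi-c$, gives $h^{-\ell}Qu(h)\to c$. By (2), $D_Bf$ exists.

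### Necessity

Assume that $A$ implies $B$ on $\mathcal C_m$. Extending a function $u$ from $(0,\infty)$ to $\mathbb R$ with parity $\varepsilon$, we obtain the following statement.

**(∗)** *If $u$ is continuous, $u=o(h^m)$ and $Pu=o(h^n)$, then $h^{-\ell}Qu(h)$ has a finite limit. The limit is $0$ if $\varepsilon\ne(-1)^\ell$.*

**Orders.** Suppose $Q\ne0$. This is the case for $\varepsilon=(-1)^\ell$, since then $Q(\ell)=\ell!$. Choose $\sigma\in(\ell-1,\ell)$ with $Q(\sigma)\ne0$. If $\ell>n$ or $P=0$, then $u=h^\sigma$ contradicts (∗). So $\ell\le n$, and $P=0$ forces $Q=0$. From now on assume $P\neq0$.

**Poles.** Let $s_0$ be a pole of $Q/P$ with $m<\operatorname{Re}s_0\le\ell$, and let $j\ge0$ be the order of vanishing of $Q$ at $s_0$. Take $u=h^{s_0}(\log h)^j$. For every Dirichlet polynomial $F$ we have $Fu=\partial_s^j(F(s)h^s)|_{s=s_0}$. Therefore
$$Pu=0,\qquad Qu=Q^{(j)}(s_0)h^{s_0}.$$
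By (∗), $s_0=\ell$ and $\varepsilon=(-1)^\ell$. This proves the pole condition in (b). Lemma 4 now gives $Q=RP$ with $R\in W_{(m,\ell)}$.

**Coefficients.** Fix $m<\alpha<\beta<\ell$, and take $K_1,K_2$ from Lemma 5. Let $g=o(h^n)$ be continuous and vanish for large $h$. By (3), the function $u=K_1g+K_2g$ is continuous and satisfies
$$u=O(h^\alpha),\qquad Pu=g,\qquad Qu=Rg.$$
Hence (∗) gives
$$\sup_{0<h\le1}h^{-\ell}|Rg(h)|<\infty\quad\text{for every such }g.\tag{4}$$

Suppose $\ell<n$. Consider the Banach space of continuous functions $g$ vanishing outside $(\frac12,4)$. On it, the functional $g\mapsto x^\ell Rg(1/x)$ has norm $x^\ell\sum_{x/2<a<4x}|R_a|$. By (4) and the uniform boundedness principle, these norms are bounded for $x\ge1$. This completes the proof of (b).

Suppose $\ell=n$. Let $Y$ be the Fréchet space of smooth functions $g=o(h^n)$ on $(0,\infty)$ that vanish on $[1,\infty)$ and for which the seminorms
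$$p(g)=\sup h^{-n}|g(h)|,\qquad p_j(g)=\sup h^{-\beta}\big|(h\tfrac d{dh})^jg(h)\big|\quad(j\ge0)$$
are finite. By (4) and uniform boundedness, there are $C$ and $j_0$ such that
$$h^{-n}|Rg(h)|\le C\Big(p(g)+\sum_{j\le j_0}p_j(g)\Big)\qquad(g\in Y,\ 0<h\le1).$$
Given $g\in C_c^\infty(0,\infty)$, apply this to $g_\eta(y)=\eta^ng(y/\eta)$ at $h=\eta$, for small $\eta$. We have $p(g_\eta)=p(g)$ and $p_j(g_\eta)=\eta^{n-\beta}p_j(g)$. Letting $\eta\to0$ gives
$$\Big|\sum_aR_ag(a)\Big|\le C\sup_{h>0} h^{-n}|g(h)|.$$
Since $\sum R_a\delta_a$ is a locally finite measure on $(0,\infty)$, it follows that $\|R\|_n\le C$. This is (a).

Finally, for $g\in Y$ the function $u=K_1g+K_2g$ is smooth, with $(h\frac d{dh})^ju=O(h^\alpha)$ for all $j$. Its even and odd extensions therefore lie in $C^m(\mathbb R)\cap C^\infty(\mathbb R\setminus\{0\})$. So do those of $h^{s}(\log h)^j$ for $\operatorname{Re}s>m$. These are the only test functions used when $\ell=n$, which proves the last assertion of the theorem. ∎

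## 5. Discontinuous functions

Without continuity, the zeros on the left boundary torus matter. We handle them with two lemmas. The first is a Nullstellensatz for $W_J$. Its correction step is the Koszul complex device used by Hörmander and Wolff for the corona problem.

**Lemma 7.** *Let $J$ be a nondegenerate compact interval, and let $P_1,\dots,P_r,E$ be Dirichlet polynomials. Suppose $E[z]$ vanishes at all common zeros of the $P_i[z]$ in $X_J$. Then $E^M=\sum U_iP_i$ for some $M\ge1$ and $U_i\in W_J$.*

*Proof.* Identify Dirichlet polynomials with their lifts, and put $S=\sum|P_i|^2$. The Łojasiewicz inequality, applied to $S$ and $|E|^2$, gives $S\ge c|E|^\kappa$ on $X_J$ for some $c,\kappa>0$.

Let $F=E^p$, where $p$ is a large integer. Define $\phi_i=F\overline{P_i}/S$ where $E\neq0$, and $\phi_i=0$ elsewhere. Where $E\ne0$, the derivatives of $\phi_i$ of order $j$ are bounded by $C|E|^{p-j-\kappa(j+1)}$. Choose $p$ so that this exponent is at least $2$ for all $j\le d+3$. Since $E$ is Lipschitz, it follows that $\phi_i\in C^{d+3}(X_J)$. We have
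$$\sum_iP_i\phi_i=F,\qquad\text{and hence}\qquad \sum_iP_iL\phi_i=0.\tag{5}$$

Put $G_{ij}=\phi_iL\phi_j-\phi_jL\phi_i$, which lies in $C^{d+2}(X_J)$. Let $\sigma_\nu$ be the right endpoint of $J$ if $\lambda\cdot\nu\ge0$, and the left endpoint otherwise. Define $b_{ij}$ by its Fourier coefficients:
$$(b_{ij})_\nu(\sigma)=\int_{\sigma_\nu}^\sigma e^{(\lambda\cdot\nu)(\sigma-y)}(G_{ij})_\nu(y)\,dy.$$
The exponential is at most $1$. So these coefficients are $O((1+|\nu|)^{-d-2})$ and their derivatives are $O((1+|\nu|)^{-d-1})$, uniformly on $J$. Thus $b_{ij}$ is $C^1$, has absolutely convergent Fourier series, and satisfies $Lb_{ij}=G_{ij}$ and $b_{ji}=-b_{ij}$.

Set
$$U_i=F\phi_i+\sum_jb_{ij}P_j.$$
By antisymmetry, $\sum U_iP_i=F^2=E^{2p}$. By (5),
$$LU_i=FL\phi_i+\phi_i\sum_jP_jL\phi_j-(L\phi_i)\sum_jP_j\phi_j=0.$$
So $U_i\in W_J$ by (F). ∎

**Lemma 8.** *Let $Z$ be the common zero set in $T_\alpha$ of the lifts of finitely many Dirichlet polynomials. If $Z$ is not thin, then it carries a probability measure $\mu$ with $\int e^{i\nu\cdot\theta}d\mu\to0$ as $|\nu|\to\infty$.*

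*Proof.* The set $Z$ is real algebraic. A finite union of thin sets is thin, so some cell in a cell decomposition of $Z$ is not thin. On this cell no monomial $z^\nu$ with $\nu\ne0$ is constant. In particular, the cell is not a point. Parametrize it by an analytic algebraic map $z(y)$ on a cube, and choose analytic arguments $\theta(y)\in\mathbb R^d$.

We claim that $\xi\cdot\theta(y)$ is nonconstant for every $\xi\in\mathbb R^d\setminus\{0\}$. We use a residue argument familiar from functional transcendence theory. Write $\xi=\sum t_j\nu^{(j)}$, with the real numbers $t_j$ linearly independent over $\mathbb Q$ and $\nu^{(j)}\in\mathbb Z^d\setminus\{0\}$. Put $w_j=z(y)^{\nu^{(j)}}$. If $\xi\cdot\theta$ were constant, then
$$\sum_jt_j\,\frac{dw_j}{w_j}=0.$$
Restrict to a line segment on which $w_1$ is nonconstant. The $w_j$ become algebraic functions of one variable. They are therefore meromorphic on a common compact connected Riemann surface, on which the identity persists. Taking residues at a zero of $w_1$ gives a nontrivial integer relation among the $t_j$. This contradiction proves the claim.

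Thus the image of $\theta$ lies in no affine hyperplane. By the Fourier decay theorem, any smooth compactly supported probability density on the cell gives the required $\mu$. ∎

**Proposition 9.** *Let $\alpha<\beta$. Let $P_1,\dots,P_r$ be Dirichlet polynomials with complex coefficients, and let $V\subset(\mathbb C^*)^d$ be the common zero set of their lifts. The following are equivalent.*

* *(a) Every $u:(0,\infty)\to\mathbb C$ with $u=o(h^\alpha)$ and $P_iu=o(h^\beta)$ for all $i$ satisfies $u=o(h^\beta)$.*
* *(b) $V\cap X_{(\alpha,\beta]}=\emptyset$, and $V\cap T_\alpha$ is thin.*

*If (b) fails, there is a counterexample $u$ to (a) that vanishes off $\Gamma$ and satisfies $P_iu\equiv0$ for all $i$.*

*Proof.* Assume (b), and let $u$ satisfy the hypotheses of (a). After replacing $u$ by $0$ outside a small interval $(0,h_0)$, we have $|u|\le Ch^\alpha$ and $|P_iu|\le Ch^\beta$ on all of $(0,\infty)$.

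By thinness, $V\cap T_\alpha$ lies in the zero set of the lift of a finite, possibly empty, product
$$E(s)=\prod_j(1-c_jb_j^s),\qquad b_j\in\Gamma,\quad b_j<1,\quad |c_j|b_j^\alpha=1.$$
Lemma 7 gives $E^M=\sum U_iP_i$ with $U_i\in W_{[\alpha,\beta]}$. Using (3) first at $\alpha$ and then at $\beta$, we get
$$E^Mu=\sum_iU_i(P_iu)=o(h^\beta).$$

We remove the factors of $E^M$ one at a time, by the telescoping argument of Marcinkiewicz and Zygmund. Suppose $v=o(h^\alpha)$ and $g(h)=v(h)-cv(bh)=o(h^\beta)$, where $b<1$ and $|c|b^\alpha=1$. Then $c^kv(b^kh)\to0$ as $k\to\infty$, so
$$v(h)=\sum_{k\ge0}c^kg(b^kh).$$
This is $o(h^\beta)$ because $|c|b^\beta<1$. Repeating the step gives $u=o(h^\beta)$, which proves (a).

Now suppose that (b) fails. If there is a point $z\in V\cap T_\sigma$ with $\alpha<\sigma\le\beta$, put $u(a)=z(a)$ on $\Gamma$ and $u=0$ elsewhere. Then $P_iu=P_i[z]u=0$ and $|u(a)|=a^\sigma$ on $\Gamma$, so $u$ is a counterexample. Characters are used in this way in [5, 8, 9].

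Otherwise $V\cap X_{(\alpha,\beta]}=\emptyset$ and $V\cap T_\alpha$ is not thin. Take $\mu$ from Lemma 8, and put
$$u(a)=\int z(a)\,d\mu(z)=a^\alpha\int e^{i\nu\cdot\theta}d\mu\qquad(a\in\Gamma,\ \log a=\lambda\cdot\nu),$$
with $u=0$ off $\Gamma$. Then $P_iu=0$, $|u|\le h^\alpha$ and $u(1)=1$. Since $a\to0$ forces $|\nu|\to\infty$, we also have $u=o(h^\alpha)$.

If $u$ were $o(h^\beta)$, then $|u|\le Ch^\beta$ would hold on all of $(0,\infty)$. Lemma 7, with $E=1$ and $J=[\frac{\alpha+\beta}2,\beta]$, together with (3) would then give $u=\sum U_i(P_iu)=0$. This contradicts $u(1)=1$. ∎

### Proof of Theorem 2

**(I)** Assume (1), and suppose that all the derivatives in $\mathcal S$ exist for $f$. We show that $f\in\mathcal P_k$ implies $f\in\mathcal P_{k+1}$, for $m\le k<N$.

If $A,A'\in\mathcal S$ both have order $k+1$, then
$$\Delta_A\Delta_{A'}f(h)=(k+1)!\,(D_{A'}f)\,h^{k+1}+o(h^{k+1}).$$
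The two operators commute, so $D_Af=D_{A'}f$. After subtracting a polynomial of degree at most $k+1$, we may therefore assume that $f=o(h^k)$ and that $\Delta_Af=o(h^{k+1})$ for all $A\in\mathcal S$ of order greater than $k$. By (2) and Proposition 9, both $u_+$ and $u_-$ are $o(h^{k+1})$. So $f\in\mathcal P_{k+1}$.

Conversely, suppose that (1) fails for some $k$ and $\varepsilon$. Apply Proposition 9, with $(\alpha,\beta)=(k,k+1)$, to the symbols defining $V_k^\varepsilon$. Extend the resulting counterexample with parity $\varepsilon$ to a function $f$.

Then $f=o(h^k)$, so $f\in\mathcal P_m$ and all derivatives of order at most $k$ exist. The differences in $\mathcal S$ of higher order vanish identically. Since $f$ vanishes off a countable set, membership in $\mathcal P_{k+1}$ would force $f=o(h^{k+1})$, which is false. Hence $f\notin\mathcal P_N$.

**(II)** If $V_0^\varepsilon=\emptyset$, Hilbert's Nullstellensatz for Laurent polynomials gives $1=\sum_{A\in\mathcal S}U_AA^\varepsilon$ with Dirichlet polynomials $U_A$. If all the derivatives exist, then $A^\varepsilon u_\varepsilon=O(h)$ for each $A$, and so $u_\varepsilon=O(h)$. When this holds for both signs, $f\in\mathcal P_0$. Condition (1) is then trivial for $k=0$, and sufficiency follows from (I).

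The necessity of (1) also follows from (I). Finally, suppose $z\in V_0^\varepsilon$. Following [1, 9], choose positive numbers $h_j\to0$ in distinct cosets of $\Gamma$. Put $u(h_ja)=z(a)$ for $a\in\Gamma$, and $u=0$ elsewhere. The extension of $u$ with parity $\varepsilon$ is annihilated by every difference in $\mathcal S$. It is discontinuous at $0$, because $u(h_j)=1$. ∎

### Proof of Corollary 3

Let $J=(n-1,n]$. For a Dirichlet polynomial $P$, the following are equivalent:

1. $P(s)$ has no zeros in some strip $n-1<\operatorname{Re}s<n+\delta$ with $\delta>0$.
2. $P$ is a unit of $W_J$.
3. $P[z]$ has no zeros on $X_J$.

Indeed, the first implies the second by Lemma 4, and the second clearly implies the third. The third implies the first by compactness of $T_n$. The first assertion of the corollary is now Theorem 2(I) for $\mathcal S=\{A\}$, $m=n-1$ and $N=n$.

For the second assertion we may assume $2\in\Gamma$. Let $B$ be the derivative of order $n$ with nodes $0,1,2,4,\dots,2^{n-1}$. Both of its symbols are a nonzero constant times $\prod_{j=1}^{n-1}(2^s-2^j)$, which is a unit of $W_J$. Since $B$ is MZ [11], $A$ has the MZ property for continuous functions if and only if it implies $B$ on $\mathcal C_{n-1}$. By Theorem 1, this holds exactly when $A^+$ and $A^-$ are units of $W_J$. ∎

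**Other versions of the MZ problem.** Identity (2) and Proposition 9 need neither real coefficients nor moment conditions. So conditions (i) and (ii) also characterize the implication
$$f=o(h^{n-1})\ \text{ and }\ \Delta f=o(h^n)\quad\Longrightarrow\quad f=o(h^n)$$
for the arbitrary differences $\Delta$ with complex coefficients considered in [8, 10]. All the counterexamples are Borel measurable.

Likewise, Proposition 9 solves the symmetric MZ problem of [3]. One applies it to the single symbol $A^\varepsilon$ with $\varepsilon=(-1)^n$, taking $(\alpha,\beta)=(n-2,n)$.

## 6. Examples

**Example 1: a second derivative that implies a first.** Put $\omega(h)=f(h)-f(-h)$ and
$$\Delta_Af(h)=f(h)+f(-h)-2f(0)+12\omega(h)-3\omega(2h)-2\omega(3h).$$
This defines a derivative of order $2$, with
$$A^+=2,\qquad A^-=24\big(1-\tfrac12\,2^{s-1}-\tfrac12\,3^{s-1}\big).$$
The geometric series gives $1/A^-=\sum R_aa^s$, absolutely convergent for $\operatorname{Re}s<1$.

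Consider the walk that starts at $1$ and repeatedly multiplies by $2$ or $3$, each with probability $\frac12$. Then $24aR_a$ is the probability that the walk visits $a$. The walk visits $[x,2x]$ at most twice, so $\sum_{x\le a\le2x}|R_a|\le1/(12x)$. Also, $A^-(1+i\tau)=0$ requires $2^{i\tau}=3^{i\tau}=1$, that is, $\tau=0$.

The ordinary derivative has symbols $B^\pm=1$. By Theorem 1(b), every continuous $f$ for which $D_Af$ exists is differentiable at $0$. By [1], no implication between different orders holds for all functions.

**Example 2: thinness cannot be omitted.** Consider the first order derivative
$$D_Af=\lim_{h\to0}\frac{3f(6h)+f(3h)+f(2h)+3f(h)-8f(0)}{26h}.$$
With $(q_1,q_2)=(2,3)$, both lifted symbols are $(3z_1z_2+z_1+z_2+3)/26$. Their zeros are given by
$$z_2=-\frac{z_1+3}{3z_1+1}.$$
Since $|3z_1+1|^2-|z_1+3|^2=8(|z_1|^2-1)$, there is no zero with $|z_1|,|z_2|>1$. So (i) holds.

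On $T_0$, the zero set is the graph of this Möbius map over the whole unit circle. Every nontrivial monomial restricts to a nonconstant rational function of $z_1$. Each of its level sets therefore meets the graph in a finite set, and (ii) fails.

Thus $D_A$ is equivalent to the ordinary derivative for functions continuous *near* $0$. Yet it exists for some Borel function that is continuous *at* $0$ and not differentiable there.

**Example 3: generic nodes.** Let $A$ have order $n$ and nonzero nodes $a_0,\dots,a_p$, with $p\geq1$ and nonzero coefficients. Suppose the ratios $|a_i/a_0|$, $1\le i\le p$, are multiplicatively independent.

The relative phases of the terms of $A^\pm[z]$ are then arbitrary on each $T_\sigma$. So there is no zero on $T_\sigma$ exactly when one of the numbers $|c_j||a_j|^\sigma$ exceeds the sum of the others. If this holds throughout $(n-1,n]$, the index $j$ is constant there. A zero on $T_{n-1}$ then forces equality in the triangle inequality, which fixes all relative phases. Hence (i) implies (ii).

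The function $\sigma\mapsto\sum_{i\ne j}|c_i||a_i/a_j|^\sigma$ is convex. It follows that $A$ is MZ if and only if, for some $j$,
$$\sum_{i\ne j}|c_i||a_i|^{n-1}\le|c_j||a_j|^{n-1}\qquad\text{and}\qquad\sum_{i\ne j}|c_i||a_i|^{n}<|c_j||a_j|^{n}.$$
The same argument applies to arbitrary differences, and its three-term case is the main theorem of [10]. The theorem of [8] on geometric nodes is the case $d=1$ of our criterion, in which thin means finite.
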